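\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\cE}{\mathcal E}

\title[Bismut Hermitian--Einstein metrics on the affine quadric]{A short construction of complete Bismut Hermitian--Einstein metrics with full holonomy on the affine quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Podest\`a and Raffero on the family of complete $\SO(4)$-invariant pluriclosed metrics with zero Bismut Ricci form on the quadric $Q_3\cong TS^3$. The proof covers existence, asymptotics, scalar curvature and holonomy, including the Chamseddine--Volkov/Maldacena--N\'u\~nez endpoint. No connection coefficient and no component of a curvature tensor is computed: the scalar curvature is read off from the Lee form, and a reduction of the holonomy is excluded by the second fundamental form of the orbits.
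\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric is called \emph{Bismut Hermitian--Einstein} (BHE) if it is pluriclosed, $dd^c\omega=0$, and the Ricci form $\rho^B$ of its Bismut connection vanishes. The K\"ahler metrics in this class are the Ricci-flat ones. This paper is about BHE metrics on the affine quadric
\[
Q_3=\{z\in\C^4 : z_1^2+z_2^2+z_3^2+z_4^2=1\}\cong TS^3
\]
that are invariant under $\SO(4)$. The orbits are the level sets of the function $r\ge0$ given by $|z|^2=\cosh 2r$, and the singular orbit $\{r=0\}$ is the sphere $S^3$ of real points.

Two such metrics are explicit: the K\"ahler metric of Stenzel \cite{S}, and the metric of Chamseddine--Volkov and Maldacena--N\'u\~nez \cite{CV,MN}. A family joining them was found in supergravity by series expansions and numerical integration \cite{BGMPZ,CNP,MM}. Its existence was proved by Podest\`a and Raffero \cite{PR} and, independently, by Foscolo and Garcia-Fernandez \cite{FG}, who describe the two proofs as essentially equivalent. We give a simpler proof of the whole of the main theorem of \cite{PR}.

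\begin{theorem}[{\cite[Theorem 1.1]{PR}}]\label{main}
The quadric $Q_3$ carries complete $\SO(4)$-invariant Hermitian metrics $g_c$, depending analytically on $c\in[0,1]$, such that:
\begin{enumerate}[i)]
\item up to scale, $g_0$ is the K\"ahler Ricci-flat metric of Stenzel;
\item all $g_c$ are pluriclosed, and only $g_0$ is K\"ahler;
\item the Bismut connection of $g_c$ has $\rho^B=0$ and is not flat;
\item $g_c$ is given by formula \eqref{g} below in terms of functions $u_c,v_c,w_c\in C^\infty(\R)$, where
\[
u_c=v_c',\qquad w_c=c\left(r\coth 2r-\tfrac12\right).
\]
If $c<1$, then $v_c\sim M_1e^{4r/3}$ and $v_c'\sim M_2e^{4r/3}$ as $r\to+\infty$, for some $M_1,M_2>0$. If $c=1$, then $v_1=r$ and $u_1=1$;
\item for $c>0$ the scalar curvature of $g_c$ is positive everywhere; as $r\to+\infty$, it tends to $0$ if $c<1$ and to $6$ if $c=1$;
\item no $g_c$ is homogeneous, and no two of them are isometric;
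\item the Bismut holonomy algebra of every $g_c$ is $\su(3)$.
\end{enumerate}
\end{theorem}

As in \cite{PR,FG}, the construction reduces to a singular second order equation for $v_c$. The proof is shortened in four places.

The largest saving is in the holonomy. For $c<1$, it is determined in \cite{PR} from a curvature component and in \cite{FG} from the asymptotic cone. Neither argument applies to $c=1$, for which \cite{PR} computes the Bismut connection along a ray and solves the equations of parallel transport. We observe that a holonomy reduction would give Lagrangian $3$-planes, tangent to the orbits, on which the second fundamental form vanishes. The torsion does not enter this condition, and the formula for the metric shows that it fails for every $c$ (Section \ref{sec:hol}). This also proves that $g_c$ is not Bismut flat, without the classification of Bismut flat manifolds.

Second, the scalar curvature of any BHE metric is determined by its Lee form, which we have to compute anyway. This replaces the calculation of the curvature of the orbits and the use of the Gauss and Riccati equations (Section \ref{sec:scal}).

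Third, we write the fundamental form in the coordinates of $\C^4$, so that no extension criterion at the singular orbit is needed, and we write the torsion in a visibly closed form (Section \ref{sec:prel}). These two formulas are adapted from those for the fluxes on the deformed conifold in \cite{HKO} and \cite{KS}, respectively. The corresponding splittings of the fundamental form and of the torsion are also noted in \cite{FG}.

Finally, an elementary contraction replaces the theory of singular initial value problems, and the form \eqref{barrier} of the equation makes the basic bound $v_c'\geq1$ immediate (Section \ref{sec:ode}).

From \cite{PR} we keep the ansatz, the auxiliary function $F$ and its use in the asymptotics, the idea of bounding $v_c'$ at a first point of contact, the use of the scalar curvature on $S^3$ to separate the metrics, and the remark that a proper holonomy algebra must lie in $\so(3)$. We prove whatever we need of these. Apart from textbook facts, we quote only three pointwise identities of general Hermitian geometry, namely \eqref{rho} and \eqref{IP}, and the theorem that homogeneous Ricci-flat metrics are flat \cite{AK}.

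\smallskip

\noindent{\bf Notation.} We put $\omega=g(J\cdot,\cdot)$ and $H=-d^c\omega=d\omega(J\cdot,J\cdot,J\cdot)$. The Bismut connection is $\nabla^B=\nabla^{LC}+\frac12g^{-1}H$, and the Lee form $\theta$ is defined by $d(\omega^2)=\theta\wedge\omega^2$. A prime denotes $d/dr$. We usually drop the index $c$, and we write
\[
T=\tanh r,\qquad s=\sinh 2r,\qquad \sigma=\frac{2r}{s},\qquad \Delta=v^2-w^2 .
\]

\section{Preliminaries}\label{sec:prel}

Every point of $Q_3$ can be written as
\[
z=a+ib=\cosh r\;e_4+i\sinh r\;e_3,\qquad r\geq0,\quad (e_1,e_2,e_3,e_4)\in\SO(4).
\]
For $r>0$, the frame is unique up to a rotation of $e_1,e_2$. Consider the left-invariant forms $\eta=e_3\cdot de_4$, $x_j=e_j\cdot de_3$ and $y_j=e_j\cdot de_4$, $j=1,2$, on $\SO(4)$. The forms $\eta$ and
\[
x_{12}=x_1\wedge x_2,\quad y_{12}=y_1\wedge y_2,\quad
\kappa=x_1\wedge y_1+x_2\wedge y_2,\quad \mu=x_1\wedge y_2-x_2\wedge y_1
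\]
descend to invariant forms on $Q_3\smallsetminus S^3$. The Maurer--Cartan equations give $d\eta=\kappa$ and, modulo $e_1\cdot de_2$, also $dx_j=-\eta\wedge y_j$ and $dy_j=\eta\wedge x_j$. As $e_1\cdot de_2$ cannot occur in the differential of a form that descends,
\begin{equation}\label{MC}
d\eta=\kappa,\qquad dy_{12}=-dx_{12}=\eta\wedge\mu,\qquad d\mu=2\eta\wedge(x_{12}-y_{12}).
\end{equation}
Differentiating $z$, we find
\begin{equation}\label{dz}
dz=\alpha_1e_1+\alpha_2e_2+\alpha_3(\cosh r\;e_3-i\sinh r\;e_4),
\end{equation}
where $\alpha_j=\cosh r\;y_j+i\sinh r\;x_j$ for $j=1,2$, and $\alpha_3=\eta+i\,dr$. These three forms therefore have type $(1,0)$, that is,
\begin{equation}\label{J}
dr\circ J=\eta,\qquad \eta\circ J=-dr,\qquad x_j\circ J=T^{-1}y_j,\qquad y_j\circ J=-Tx_j .
\end{equation}

Let $v$ be a function of $r$ and let $c\in[0,1]$. Put $u=v'$ and $w=cw_1$, where $w_1=r\coth 2r-\frac12$. Our ansatz is the $(1,1)$-form
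\begin{equation}\label{omega}
\omega=-d(v\eta)+w\psi=-u\,dr\wedge\eta-v\kappa+w\psi,\qquad \psi=Tx_{12}+T^{-1}y_{12}.
\end{equation}
The quadratic form $g=\omega(\cdot,J\cdot)$ is
\begin{equation}\label{g}
g=u\,(dr^2+\eta^2)+vT\,(x_1^2+x_2^2)+\frac vT\,(y_1^2+y_2^2)+2w\,(x_1y_2-x_2y_1).
\end{equation}
For $r>0$, it is positive definite exactly when $u>0$ and $v>|w|$.

From $w_1'=\coth 2r-2r/s^2$, $T'/T=2/s$ and $T^{\pm1}=(\cosh 2r\mp1)/s$, one checks that
\begin{gather}
(Tw_1)'=T^2(1+\sigma),\qquad (w_1/T)'=T^{-2}(1-\sigma),\qquad 4w_1/s=-\sigma',\label{wa}\\
(sw_1)'=2rs,\qquad w_1''=8w_1/s^2.\label{wb}
\end{gather}
The function $w_1$ is even and analytic, with $w_1=\frac23r^2+O(r^4)$ at $0$ and $w_1=r-\frac12+O(re^{-4r})$ at $+\infty$. Both expansions may be differentiated. For $r>0$ it is positive, hence strictly convex by \eqref{wb}, so that
\begin{equation}\label{wc}
w_1''>0,\qquad 0<w_1'<1,\qquad 0<w_1<r\qquad (r>0).
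\end{equation}

\subsection{The torsion form}

\begin{lemma}\label{skt}
For every $v$, the form \eqref{omega} satisfies $dd^c\omega=0$. It is closed if and only if $c=0$.
\end{lemma}

\begin{proof}
By \eqref{MC} and $T^{-1}-T=2/s$,
\[
d\omega=dr\wedge\big((Tw)'x_{12}+(w/T)'y_{12}\big)+\frac{2w}{s}\,\eta\wedge\mu ,
\]
which vanishes exactly when $c=0$. Using \eqref{J}, \eqref{wa} and then \eqref{MC}, we get
\begin{align*}
H&=c\,\eta\wedge\big((1-\sigma)x_{12}+(1+\sigma)y_{12}\big)-\frac c2\,\sigma'\,dr\wedge\mu\\
&=c\,\eta\wedge(x_{12}+y_{12})-\frac c2\,d(\sigma\mu).
\end{align*}
This is closed, because $d(x_{12}+y_{12})=0$ and $\kappa\wedge x_{12}=\kappa\wedge y_{12}=0$.
\end{proof}

\subsection{Extension across the singular orbit}

\begin{lemma}\label{ext}
Let $v$ be odd and analytic on $\R$, with $v'(0)=1$, and suppose that $u>0$ and $v>w$ for $r>0$. Then \eqref{g} extends to an analytic Hermitian metric on $Q_3$. If $v$ is analytic in $(r,c)$, the metric is jointly analytic in the point and in $c$.
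\end{lemma}

\begin{proof}
Consider the polynomial $2$-form
\[
\Psi(U,V)=\det\big(da(U),da(V),b,a\big)+\det\big(db(U),db(V),b,a\big).
\]
By \eqref{dz}, we have $b\cdot da=\frac s2\eta$ and $\Psi=\frac s2(\cosh^2r\;y_{12}+\sinh^2r\;x_{12})=\frac{s^2}4\psi$. Thus
\begin{equation}\label{global}
\omega=-d\Big(\frac{2v}{s}\;b\cdot da\Big)+\frac{4w}{s^2}\,\Psi .
\end{equation}
The coefficients $2v/s$ and $4w/s^2$ are even analytic functions of $r$, hence analytic functions of $|b|^2=\sinh^2r$. The same holds with the parameter $c$. At points of $S^3=\{b=0\}$, formula \eqref{global} gives the Euclidean form $\sum_k da_k\wedge db_k$, which is positive.
\end{proof}

\section{The Bismut Ricci form}\label{sec:ric}

On a Hermitian threefold with a nowhere vanishing holomorphic $3$-form $\Omega$, the Chern Ricci form is $\rho^C=dJd\log\|\Omega\|$, where $J\alpha=-\alpha\circ J$ on $1$-forms. Moreover, $\rho^B=\rho^C+dJ\theta$; see \cite{AI} or \cite[Section 2]{IP}, where the Ricci forms carry the opposite sign. Hence
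\begin{equation}\label{rho}
\rho^B=dJ\big(\theta+d\log\|\Omega\|\big).
\end{equation}

\subsection{The Lee form}
Since $\kappa\wedge\psi=0$ and $\psi^2=-\kappa^2$, we have
\begin{equation}\label{vol}
\omega^2=2u\,dr\wedge\eta\wedge(v\kappa-w\psi)+\Delta\,\kappa^2,\qquad
\omega^3=-3u\Delta\;dr\wedge\eta\wedge\kappa^2 .
\end{equation}
Each term of $d\psi$ contains $dr$ or $\eta$, so $d(\omega^2)=(\Delta'-2uv)\,dr\wedge\kappa^2=-(w^2)'\,dr\wedge\kappa^2$. Therefore
\begin{equation}\label{lee}
\theta=-\frac{(w^2)'}{\Delta}\,dr .
\end{equation}

\subsection{The differential equation}

\begin{proposition}\label{ode}
The metric \eqref{g} has $\rho^B=0$ if and only if
\begin{equation}\label{F}
(\log F)'=-\frac{4ww'}{\Delta},\qquad\text{where}\quad F=\frac{4u\Delta}{s^2}.
\end{equation}
This equation is equivalent to
\begin{equation}\label{barrier}
r\Delta\,\frac{u'}{u}=4w_1\,(v^2-c^2r^2)+2v\,(v-ru).
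\end{equation}
\end{proposition}

\begin{proof}
By \eqref{dz}, the holomorphic form $\Omega=\det(\cdot,\cdot,\cdot,z)$ on $Q_3$ equals $\alpha_1\wedge\alpha_2\wedge\alpha_3$. So $\Omega\wedge\bar\Omega$ is a constant multiple of $s^2\,dr\wedge\eta\wedge\kappa^2$ and, by \eqref{vol}, $\|\Omega\|^{-2}$ is a constant multiple of $F$. Now \eqref{rho} and \eqref{lee} give
\[
2\rho^B=d(q\eta)=q'\,dr\wedge\eta+q\kappa,\qquad q=(\log F)'+\frac{4ww'}\Delta ,
\]
which proves the first claim. Written out, $q=0$ reads
\[
\Delta\,\frac{u'}u=4v^2\coth 2r-2uv-2w\,\frac{(sw)'}{s}.
\]
Multiplying by $r$ and using $4r\coth 2r=4w_1+2$ and $(sw)'=2crs$, we obtain \eqref{barrier}.
\end{proof}

In the physics literature this is known as the master equation \cite{HNP}, and integrated forms of it have been used there to generate expansions of the solutions.

\section{Existence and asymptotics of the solutions}\label{sec:ode}

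\subsection{The solution near $r=0$}

\begin{proposition}\label{local}
Near $r=0$, equation \eqref{F} has odd solutions $v_c$, $c\in[0,1]$, that are analytic in $(r,c)$ and satisfy $v_c'(0)=1$ and $v_1=r$.
\end{proposition}

\begin{proof}
Write $v=rf$ with $f(0)=1$, so that $F(0)=1$. The functions $h=w/r$ and $m=4ww'/r^2$ are odd in $r$ and holomorphic near $r=0$. Integrating \eqref{F} once gives $v^2v'=r^2\Phi_f$, where
\[
\Phi_f=\sigma^{-2}\Big(1+\frac{h^2}{f^2-h^2}\Big)\exp\Big(-\int_0^r\frac{m}{f^2-h^2}\Big).
\]
A second integration shows that the problem is equivalent to
\begin{equation}\label{fix}
f(r)=\Big(3\int_0^1t^2\,\Phi_f(tr)\,dt\Big)^{1/3}.
\end{equation}
Let $\mathcal B$ be the set of holomorphic functions $f(r,c)$ on $\{|r|<\varepsilon,\ |c|<2\}$ that are even in $r$, real at real points, and satisfy $|f-1|\le\frac12$. It is complete in the sup norm. On this bidisc $h,m=O(\varepsilon)$ and $\sigma=1+O(\varepsilon^2)$. In particular $|f^2-h^2|\geq\frac18$ for small $\varepsilon$, and
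\[
\|\Phi_f-1\|\le C\varepsilon^2,\qquad \|\Phi_f-\Phi_{\tilde f}\|\le C\varepsilon^2\|f-\tilde f\|\qquad (f,\tilde f\in\mathcal B),
\]
with $C$ independent of $\varepsilon$. So for small $\varepsilon$ the right-hand side of \eqref{fix}, with the principal cube root, is a contraction of $\mathcal B$. Its fixed point satisfies $f(0,c)=1$, because $\Phi_f=1$ at $r=0$. We set $v_c=rf(\cdot,c)$.

The same estimates give uniqueness of the fixed point for each single value of $c$. For $c=1$, the function $v=r$ visibly solves \eqref{barrier}, so $v_1=r$.
\end{proof}

\subsection{Global existence and growth}

\begin{proposition}\label{long}
Each $v_c$ extends to an odd solution on $\R$, analytic in $(r,c)$, with $u_c\ge1$ and $v_c>w_c$ for $r>0$. If $c<1$, then $v_c\sim M_1e^{4r/3}$ and $u_c\sim\frac43M_1e^{4r/3}$ as $r\to+\infty$, for some $M_1>0$.
\end{proposition}

\begin{proof}
Equation \eqref{barrier} is a regular analytic ODE in the region $\mathcal D=\{r>0,\ u>0,\ v>|w|\}$. Analyticity in $(r,c)$ thus follows from Proposition \ref{local} once the solutions are known to exist in $\mathcal D$ for all $r>0$. For $v_1=r$ this holds by \eqref{wc}. Let $c<1$, and let $(0,R)$ be the maximal interval of existence in $\mathcal D$.

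Fix $k\in(c,1)$. If $u$ takes the value $k$, then at the first such point $u'\le0$ and $v>kr=ru>cr$. But then both terms on the right of \eqref{barrier} are positive, a contradiction. Hence $u\geq1$ and $v\geq r$. By \eqref{wc} we get $w\le cv$, so $\Delta\geq(1-c^2)v^2$, and \eqref{F} yields
\begin{equation}\label{est}
0\le-(\log F)'\le\frac{4r}{(1-c^2)\,v^2}.
\end{equation}
In particular $F\le1$, so $u\le s^2/(4(1-c^2)r^2)$. If $R$ were finite, $(r,u,v)$ would stay in a compact subset of $\mathcal D$ as $r\to R$. Thus $R=+\infty$.

By \eqref{est} and $v\geq r$, we have $(\log F)'\to0$, so $F\geq e^{-r}$ for large $r$. As $\Delta\le v^2$, the identity
\begin{equation}\label{cube}
(v^3)'=\frac34\,Fs^2\,\frac{v^2}{\Delta}
\end{equation}
then gives $v\geq\delta e^r$ for large $r$, with $\delta>0$. Consequently $v^2/\Delta\to1$, and the right-hand side of \eqref{est} is integrable at infinity, so $F$ tends to some $L>0$. Now \eqref{cube} reads $3v^2u\sim\frac3{16}Le^{4r}$, and both asymptotic formulas follow, with $M_1^3=\frac{3}{64}L$.
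\end{proof}

By Lemma \ref{ext}, the functions $v_c$ define an analytic family of invariant Hermitian metrics $g_c$ on $Q_3$ satisfying iv). They are complete, since $g_c\geq dr^2$ and $r$ is proper. Lemma \ref{skt} and Proposition \ref{ode} give ii) and $\rho^B=0$ away from $S^3$, hence everywhere by continuity. For $c=0$ we have $F\equiv1$, and \eqref{cube} gives $v_0^3=\frac3{32}(\sinh4r-4r)$. So $\omega=dd^c\varphi(r)$ with $\varphi'=v_0$, and $\varphi$ is Stenzel's potential \cite{S} up to scale. This proves i).

\begin{remark}
Although it is not part of Theorem \ref{main}, the same formulas recover the fact, also due to \cite{PR}, that every invariant BHE metric on $Q_3$ is holomorphically homothetic to some $g_c$.

The principal isotropy has three distinct weights on $T^{1,0}Q_3$, so the metric has the form \eqref{g} for some functions $u,v,w$. Along a ray, $u$, $v/T$ and $w$ are inner products of Killing fields. Hence $w$ is bounded near $0$, $v(0)=0$, and we may scale so that $u(0)=1$. Computing as in Lemma \ref{skt}, the coefficients of $\kappa^2$ and $dr\wedge\eta\wedge x_{12}$ in $dH$ are $u-v'$ and $T(w''-8w/s^2)$. So $u=v'$ and $w$ is a combination of $w_1$ and $\coth2r$, whence $w=cw_1$. After the reflection $z_1\mapsto-z_1$ we may assume $c\geq0$.

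If $c\le1$, then $v=v_c$, because \eqref{fix} is also a contraction on continuous functions on $[0,\varepsilon]$ with $|f-1|\le\frac12$. If $c>1$, take $k\in(1,c)$. At a first point where $u=k$, the right-hand side of \eqref{barrier} would be negative while $u'\geq0$. So $v<kr$ for all $r>0$, which contradicts $v>w\sim cr$.
\end{remark}

\section{Scalar curvature}\label{sec:scal}

On any Hermitian manifold, with $|H|^2=\sum_{i,j,k}H_{ijk}^2$ in an orthonormal frame, one has
\begin{equation}\label{IP}
\begin{aligned}
\Scal&=3\,d^*\theta+2|\theta|^2-\tfrac1{12}|H|^2&&\text{if }\rho^B=0,\\
|H|^2&=6\,(d^*\theta+|\theta|^2)&&\text{if }dH=0.
\end{aligned}
\end{equation}
The first line is the third identity of \cite[Proposition 3.1]{IP} combined with the trace of the first. The second line is from \cite{AI}, and is the case $dH=0$ of the last formula in the proof of that proposition. Every BHE metric therefore satisfies $\Scal=\frac52d^*\theta+\frac32|\theta|^2$.

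\begin{proposition}\label{scal}
Statement v) holds, and $\Scal_{g_c}=\frac{40}3c^2$ on $S^3$.
\end{proposition}

\begin{proof}
By \eqref{lee}, $\theta^\sharp=-\frac{(w^2)'}{u\Delta}\partial_r$. By \eqref{vol}, the volume density is proportional to $u\Delta$. So $d^*\theta=(w^2)''/(u\Delta)$ and
\[
\Scal_{g_c}=\frac52\,\frac{(w^2)''}{u\Delta}+\frac3{2u}\left(\frac{(w^2)'}{\Delta}\right)^2 .
\]
For $c>0$ and $r>0$ this is positive by \eqref{wc}. As $r\to0$, we have $w^2=\frac49c^2r^4+O(r^6)$, $\Delta\sim r^2$ and $u\to1$, so the limit is $\frac{40}3c^2$. As $r\to+\infty$, we have $(w^2)'/r\to2c^2$ and $(w^2)''\to2c^2$. If $c<1$, then $\Delta$ grows exponentially and the limit is $0$. If $c=1$, then $u=1$ and $\Delta\sim r$, so the limit is $6$.
\end{proof}

\begin{proposition}
Statement vi) holds.
\end{proposition}

\begin{proof}
For $c>0$ the scalar curvature has different limits at $r=0$ and $r=+\infty$, so $g_c$ is not homogeneous. If $g_0$ were homogeneous, it would be flat by \cite{AK}. This is impossible for a complete metric on $TS^3$, which is simply connected but not contractible.

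Let $I\supseteq\SO(4)$ be the identity component of the isometry group of $g_c$, and let $p\in S^3$. The stabilizer $\SO(3)$ of $p$ acts irreducibly on $T_pQ_3/T_pS^3$, so the closed orbit $I\cdot p$ has dimension $3$ or $6$. Dimension $6$ would make $g_c$ homogeneous. All orbits through points outside $S^3$ have dimension at least $5$. Hence $S^3$ is the union of the $3$-dimensional orbits of $I$, and any isometry between $g_c$ and $g_{c'}$ preserves it. Proposition \ref{scal} then gives $c=c'$.
\end{proof}

\section{Holonomy of the Bismut connection}\label{sec:hol}

Let $\mathfrak h$ be the Bismut holonomy algebra of $g=g_c$ at a point $p\in S^3$. Since $\rho^B=0$, we have $\mathfrak h\subseteq\su(3)$. For $r>0$, let $g'=\mathcal L_{\partial_r}g$ be the tensor obtained by differentiating the coefficients in \eqref{g}. On each orbit it is a multiple of the second fundamental form.

\begin{lemma}\label{E}
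If $\mathfrak h\ne\su(3)$, there is an $\SO(4)$-invariant Lagrangian subbundle $\cE\subset TQ_3$ such that, for $r>0$,
\[
dr(U)=0\quad\text{and}\quad g'(U,U)=0\qquad\text{for all }U\in\cE .
\]
\end{lemma}

\begin{proof}
The stabilizer $\SO(3)$ acts in the standard way on $T_pQ_3=T_pS^3\otimes\C$ and normalizes $\mathfrak h$. The summands of $\su(3)=\so(3)\oplus i\,\mathrm{Sym}^2_0\R^3$ are irreducible and inequivalent, and the second is not a subalgebra. So $\mathfrak h\subseteq\so(3)$. As $Q_3$ is simply connected, $T_pS^3$ extends to a $\nabla^B$-parallel subbundle $\cE$, which is Lagrangian because $\omega$ is parallel.

Complex conjugation reverses $J$ and, by \eqref{global}, also $\omega$. It therefore preserves $g$, $H$ and $\nabla^B$, and so the tangent bundle of its fixed set $S^3$ is parallel along $S^3$. Thus $\cE|_{S^3}=TS^3$. Any $\SO(4)$-translate of $\cE$ is parallel and agrees with $\cE$ on $S^3$, so it equals $\cE$.

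Since $H$ is skew-symmetric, $\nabla^B_UU=\nabla^{LC}_UU$ for every vector field $U$. By \eqref{g}, the $r$-curves are reparametrized geodesics, so their unit tangent vectors are $\nabla^B$-parallel. These curves leave $S^3$ orthogonally, hence $\partial_r\perp\cE$ everywhere. Finally, for a local section $U$ of $\cE$,
\[
\tfrac12\,g'(U,U)=g(\nabla^{LC}_U\partial_r,U)=-g(\partial_r,\nabla^{LC}_UU)=-g(\partial_r,\nabla^B_UU)=0.\qedhere
\]
\end{proof}

\begin{proposition}
For every $c\in[0,1]$ we have $\mathfrak h=\su(3)$.
\end{proposition}

\begin{proof}
Suppose not, and let $\cE$ be as in Lemma \ref{E}. Since $\partial_r\in\cE^\perp=J\cE$, we have $J\partial_r\in\cE$, and so $u'=g'(J\partial_r,J\partial_r)=0$. By Proposition \ref{long}, this forces $c=1$ and $v=r$.

At any point with $r>0$, choose a non-zero $U\in\cE$ with $\eta(U)=0$, and let $(x_1,x_2,y_1,y_2)$ now denote its components. Put
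\[
X=x_1^2+x_2^2,\qquad Y=y_1^2+y_2^2,\qquad Z=2(x_1y_2-x_2y_1),
\]
and scale $U$ so that $X+Y=1$. Then $|Z|\le1$. The quarter turn in the plane of $e_1,e_2$ fixes the point, so it maps $U$ to a vector $U^*\in\cE$, whose components are $(-x_2,x_1,-y_2,y_1)$. By \eqref{omega} and \eqref{g}, as $r\to+\infty$,
\begin{align*}
0=\omega(U,U^*)&=w_1\,(TX+T^{-1}Y)+rZ=r(1+Z)-\tfrac12+O(re^{-2r}),\\
0=g'(U,U)&=(rT)'X+(r/T)'Y+w_1'Z=1+Z+O(re^{-2r}),
\end{align*}
with constants independent of $U$. Subtracting the first line from $r$ times the second gives $\frac12=O(r^2e^{-2r})$, which is false for large $r$.
\end{proof}

This proves vii). In particular the Bismut curvature is not zero, which is the remaining part of iii). The proof of Theorem \ref{main} is complete.

\end{document}
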